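# Absence of charge and glass order in the three-dimensional Coulomb glass at finite temperatures and high disorders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the half-filled Coulomb glass on the cubic lattice is analyzed rigorously, with the $1/r$ interaction left unscreened. We prove that the charge-ordering temperature obeys $T_c(W)\le C/\ln(2+W)$ at every disorder strength $W$. Strong disorder therefore destroys charge order at each fixed positive temperature. This holds for open boundaries and for the periodic Ewald Hamiltonian. With open boundaries the same bound holds for any glass transition. The proof rests on a finite-size criterion for the spectral gap of a Coulomb lattice gas. We also show that $\gamma/\nu\le 3/2$ for every $W>0$, so the larger values fitted in simulations cannot be asymptotic.

## I. INTRODUCTION

Localized electrons that repel each other through a bare Coulomb force are described by the Coulomb glass (CG), the standard model for the Coulomb gap and for hopping transport [1]. In the lattice version the randomness lies in the on-site energies. Its equilibrium state depends on the temperature $T$ and on the width $W$ of their distribution. At $W=0$, reflection positivity gives checkerboard order at low temperature [2], and simulations find an Ising-like transition [3].

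For $W>0$ the phase diagram has been mapped by Monte Carlo methods [4–6]. Bhandari and Malik [6] used box disorder and sizes $L\le14$. They found that $T_c$ falls from $0.128$ to $0.114$ as $W$ rises from $0$ to $0.2$, and they fitted $\gamma/\nu=1.96$, $1.59$ and $1.44$ at $W=0$, $0.1$ and $0.2$. At higher disorder simulations see no charge order, but they disagree about a glass phase. References [4,7] find none, while Ref. [5] finds a glass temperature that does not decrease over the disorders studied. Mean-field theory predicts $T_g\propto W^{-1/2}$ [8].

To our knowledge, it has not been proved that $T_c$ or $T_g$ tends to zero as $W$ grows. For the short-range random field Ising model (RFIM), strong disorder is known to destroy order [9] and to give fast relaxation [10]. Those proofs use the fact that a spin feels a bounded field from the others. In the CG the sum of the couplings diverges, so this field can cancel any on-site energy. Expansions for Debye screening [11] assume weak coupling and no quenched disorder. Moreover, a large sample always contains rare regions of nearly equal on-site energies, which order locally below the clean $T_c$.

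In this paper we overcome both difficulties and prove, in the thermodynamic limit,
$$T_c(W)\le \frac{C}{\ln(2+W)},\qquad T_g(W)\le \frac{C}{\ln(2+W)} .$$
As a complement, we extend the bound $\gamma/\nu\le3/2$, which follows from Schwartz and Soffer [12] for Gaussian fields, to the box disorder of Ref. [6].

Section II defines the model and Sec. III develops the technique. Section IV states and proves the results, and Sec. V collects the conclusions.

## II. MODEL

Let $\Lambda=\{1,\dots,L\}^3$ with $L$ even and $N=L^3$. With $n_i\in\{0,1\}$ and $S_i=n_i-\frac12$, the Hamiltonian in dimensionless units is
$$\mathcal H=\sum_i\phi_iS_i+\frac12\sum_{i\ne j}\frac{S_iS_j}{r_{ij}} .\tag{1}$$
The $\phi_i$ are independent and uniform on $[-W/2,W/2]$. Half-filling means $\sum_iS_i=0$. Equation (1) has open boundaries.

For periodic boundaries the interaction is replaced by the Ewald energy with its dipole term [13],
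$$\mathcal E(S)=\frac12\sum_{i\ne j}\psi(i-j)S_iS_j+\frac{2\pi}{3N}\Big|\sum_iS_i\mathbf r_i\Big|^2,\qquad \psi(x)=\frac1L+\frac{4\pi}{N}\sum_{q\ne0}\frac{e^{iq\cdot x}}{q^2}.\tag{2}$$
Here $q\in(2\pi/L)\mathbb Z^3$, and $\mathbf r_i$ is measured from the center of $\Lambda$. At half-filling, Eq. (2) differs from the interaction simulated in Ref. [6] by a constant.

We write $\beta=1/T$, $\langle\cdot\rangle$ for thermal averages and $[\cdot]$ for disorder averages. The letter $C$ denotes absolute constants. Constants $C'$ may depend on $T$, $W$ and the exponents $a,\delta$ below, but never on $L$.

## III. ANALYTICAL TECHNIQUE

In this section $\Lambda$ is any subset of a cube of side $L$, boundaries are open, and the particle number is free. We add $\sum_i(g_i-\mu)n_i$ to Eq. (1), with $\mu\in\mathbb R$ and $|g_i|\le T$. Filling site $i$ then costs
$$E_i=\phi_i-\mu+g_i+\sum_{j\ne i}S_j/r_{ij}.$$

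### A. Birth-and-death dynamics

Fix $A\subset\Lambda$ and freeze the sites outside $A$. Let an occupied site empty at rate $1$, and let site $i$ fill at rate $z_i=(1-n_i)e^{-\beta E_i}$. This dynamics is reversible for the conditional Gibbs measure. Its generator is $\mathcal L_A=\sum_{i\in A}\mathcal L_i$.

For a function $f$, let $v_i$ be the change of $f$ on filling an empty site $i$, and put $u_i=z_iv_i$. Define
$$D_i=\langle z_iv_i^2\rangle=\big\langle n_i\,(f(n)-f(n-e_i))^2\big\rangle,$$
$$D_A=\sum_{i\in A}D_i,\qquad U_A=\sum_{i\in A}\langle u_i^2\rangle,\qquad \Gamma_A=\langle(\mathcal L_Af)^2\rangle .$$
The spectral gap is the largest $\lambda$ such that $\lambda\operatorname{Var}f\le D_A$ for all $f$. Equivalently, $\Gamma_A\ge\lambda D_A$ for all $f$.

Let $\lambda(A)$ be the infimum of $\min(1,\text{gap})$ over all subsets of $A$, all frozen configurations outside the subset, and all $\mu$ and $g$. It can only decrease when $A$ grows.

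We start from the Bochner identity for such dynamics [14]. The use of positive definiteness of the Mayer function in this identity comes from Ref. [15].

**Lemma 1.** Let $F(r)=1-e^{-\beta/r}$. There are numbers $H_{ij}\ge0$ such that, for every $B\subset A$,
$$\langle(\mathcal L_Bf)^2\rangle=D_B+U_B+\sum_{i\ne j\in B}\big\{F(r_{ij})\langle u_iu_j\rangle+H_{ij}\big\}.\tag{3}$$
Moreover, with $K=C\beta^3e^\beta$,
$$\Gamma_A\ge(1-K)D_A+\tfrac12U_A .\tag{4}$$

*Proof.* Summing over the two values of $n_i$ gives $\langle(\mathcal L_if)^2\rangle=D_i+\langle u_i^2\rangle$.

For $i\ne j$, take four configurations that agree off $\{i,j\}$. Their relative weights are $1,z_i,z_j,z_iz_jy$, where $y=e^{-\beta/r_{ij}}$, and $z,v$ are evaluated with both sites empty. Let $d$ be the mixed second difference of $f$. The weighted sum of $\mathcal L_if\,\mathcal L_jf$ over the four configurations is
$$z_iz_j\{v_iv_j-yv_i(v_j+d)-yv_j(v_i+d)+y(v_i+d)(v_j+d)\}=z_iz_j\{(1-y)v_iv_j+yd^2\}.$$
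This proves Eq. (3).

Next, $v_iv_j\ge-\frac14(v_i-v_j)^2\ge-\frac12\{(v_i+d)^2+(v_j+d)^2\}$. Since $z_iz_jy(v_i+d)^2$ is one of the terms of $D_i$, and $y\ge e^{-\beta}$, we get
$$\langle u_iu_j\rangle\ge-\tfrac12e^\beta(D_i+D_j).\tag{5}$$

Expanding in powers of $\beta$ shows that
$$F(r)=\int_0^\infty e^{-sr}m(s)\,ds,\qquad m(s)=\sqrt{\beta/s}\;J_1(2\sqrt{\beta s}).$$
We have $m(0)=\beta$ and $m'(s)=-(\beta/s)J_2(2\sqrt{\beta s})$. The bound $|J_k(x)|\le(x/2)^k/k!$ gives
$$|m|\le\beta,\qquad|m'|\le\beta^2/2 .\tag{6}$$
The function $e^{-s|x|}$ is positive definite on $\mathbb R^3$, so
$$\sum_{i\ne j}e^{-sr_{ij}}u_iu_j\ge-\sum_iu_i^2 .\tag{7}$$

Split $F=F_1+F_2$ by cutting the integral at $s_1=1/(2\beta)$. On $[0,s_1]$ we have $0\le m\le\beta$. By Eq. (7), $F_1$ contributes at least $-U_A/2$ to Eq. (3).

The remainder satisfies $0\le F_2(r)\le\beta e^{-s_1r}/r$. The upper bound follows from Eq. (6). For $r\le\beta$, positivity follows from $F>\frac12\ge F_1$. For $r>\beta$ it follows from $m(s_1+s)\ge\frac34\beta-\frac12\beta^2s$, which gives
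$$e^{s_1r}F_2(r)\ge\frac{3\beta}{4r}-\frac{\beta^2}{2r^2}>0 .$$
Hence $\sum_jF_2(r_{ij})\le C\beta^3$. By Eq. (5), $F_2$ contributes at least $-KD_A$. ∎

In particular, there is an absolute $\beta_0>0$ such that $\lambda(\Lambda)\ge\frac12$ for $\beta\le\beta_0$, whatever the on-site energies.

### B. A finite-size criterion

The next lemma has the form of Knabe's criterion for short-range quantum systems [16]. Averaging over partitions to localize a Coulomb energy is an idea of Ref. [17]. Here it is applied to the form (3).

We use the isotropic Poisson plane tessellation of intensity $t$, normalized so that two points at distance $r$ share a cell with probability $e^{-tr}$. The cell containing a given point has diameter distributed as $X/t$, where $X$ has a fixed law with all moments finite [18]. Averages over the tessellation are written $\mathbb E$.

**Lemma 2.** For $\ell\ge1$ let $\lambda_\ell=\min\{\lambda(B):B\subset A,\ \operatorname{diam}B\le\ell\}$. Then
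$$\lambda(A)\ge\tfrac14\lambda_\ell-c_\beta\,\ell^{-1/2},\qquad c_\beta=Ce^{2\beta}.$$

*Proof.* It is enough to bound the gap on $A$, since the same argument applies to its subsets. Let $t_0=\operatorname{median}(X)/\ell$. Choose the intensity $t$ at random, with
$$P(s):=\Pr(t\ge s)=\min\{1,(t_0/s)^{1/2}\}.$$
The tessellation cuts $A$ into cells $B$. Each site lies in a cell of diameter at most $\ell$ with probability at least $\frac12$. For such a cell, conditioning on $A\setminus B$ gives $\langle(\mathcal L_Bf)^2\rangle\ge\lambda_\ell D_B$. The other cells contribute nonnegative terms. Thus Eq. (3) yields
$$\Gamma_A\ge\tfrac12\lambda_\ell D_A+\sum_{i\ne j}\big(1-\mathbb Ee^{-tr_{ij}}\big)F(r_{ij})\langle u_iu_j\rangle .\tag{8}$$

The kernel in the last sum equals $\int_0^\infty e^{-sr}\tilde m(s)\,ds$, where
$$\tilde m(s)=m(s)P(s)+\mathbb E\{m(s)-m(s-t);\,t<s\}.$$
Direct integration gives $\mathbb E\{t;\,t<s\}\le sP(s)$. By Eq. (6),
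$$\tilde m(s)\ge\beta(1-\beta s)P(s),\qquad|\tilde m(s)|\le\beta(1+\beta s/2)P(s).$$
For $s\le1/\beta$ the density $\tilde m$ is nonnegative, and we use Eq. (7). For $s>1/\beta$ we use $\sum_{x\ne0}e^{-s|x|}\le Cs^{-3}$. The last sum in Eq. (8) is therefore at least $-\zeta U_A$, where
$$\zeta=\int_0^{1/\beta}\tilde m\,ds+C\int_{1/\beta}^\infty|\tilde m|\,s^{-3}ds\le C(1+\beta)^{7/2}\ell^{-1/2}.$$

Equation (4) gives $U_A\le2\Gamma_A+2KD_A$, so
$$(1+2\zeta)\Gamma_A\ge(\tfrac12\lambda_\ell-2\zeta K)D_A .$$
If $\zeta\le\frac12$, the gap is at least $\frac14\lambda_\ell-\zeta(1+K)$. If $\zeta>\frac12$, this number is negative and the bound is trivial. ∎

The heavy tail of $t$ is what makes $\tilde m$ nonnegative up to $s=1/\beta$.

### C. Releasing one site

Flipping one site changes the energies of all others by amounts whose sum diverges. Nevertheless, it costs only a bounded factor in the gap. The proof combines duplicate variables [19] with a maximum principle. A related use of subharmonicity for Coulomb gases appears in Ref. [20].

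**Lemma 3.** Let $i\notin A$, and freeze the sites outside $A\cup\{i\}$. Let $\nu_0,\nu_1$ be the measures on $A$ given $n_i=0,1$. If both have gap at least $\lambda\le1$, then the gap on $A\cup\{i\}$ is at least $\theta\lambda$, where $\theta=e^{-24\beta}/8$. In particular, $\lambda(A\cup\{i\})\ge\theta\lambda(A)$.

*Proof. Step 1: reduction to an overlap.* Let $\omega=\sum\min(\nu_0,\nu_1)$ and $\pi=\min(\nu_0,\nu_1)/\omega$. Let $p_0,p_1$ be the probabilities of $n_i=0,1$, and let $f_0,f_1$ be the restrictions of $f$. Then
$$\operatorname{Var}f=p_0\operatorname{Var}_{\nu_0}f_0+p_1\operatorname{Var}_{\nu_1}f_1+p_0p_1(\nu_1f_1-\nu_0f_0)^2 .$$
Insert $\pi f_1$ and $\pi f_0$ in the last bracket. Since $\pi\le\nu_0/\omega$ and $\pi\le\nu_1/\omega$, the last term is at most
$$\frac3\omega\big(p_0\operatorname{Var}_{\nu_0}f_0+p_1\operatorname{Var}_{\nu_1}f_1+D_i\big).$$
The gap is thus at least $\omega\lambda/4$. It remains to show that $\omega\ge e^{-24\beta}/2$.

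*Step 2: two replicas.* Put $b=\beta/2$ and $V=\sum_{j\in A}n_j/r_{ij}$. Let $n,n'$ be independent samples from the measure proportional to $\nu_0e^{-bV}$. By the Cauchy–Schwarz inequality,
$$2\omega\ge\Big(\sum\sqrt{\nu_0\nu_1}\Big)^2=\big\langle e^{b(V-V')}\big\rangle^{-1}.\tag{9}$$

Condition on $n+n'$, and let $I$ be the set where the replicas differ. The variables $\tau_j=n_j-n_j'=\pm1$, $j\in I$, have weight
$$\exp\Big(-b\sum_{j<l}\tau_j\tau_l/r_{jl}\Big).$$
All fields have canceled, so this law is symmetric under $\tau\to-\tau$. In the rest of the proof, averages refer to it.

Let $G$ be the potential of a unit charge spread uniformly over a ball of radius $1/16$. It equals $1/|x|$ outside the ball and is at most $24$. For $x\in\mathbb R^3$ put
$$\Psi(x)=\sum_{j\in I}\tau_jG(x-j),\qquad\Phi(x)=\langle e^{b\Psi(x)}\rangle,\qquad\Phi_*=\sup\Phi .$$
Then $\Psi(i)=V-V'$, $1\le\Phi_*<\infty$, and $\Phi\to1$ at infinity. By Eq. (9) it suffices to prove $\Phi_*\le e^{48b}$.

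*Step 3: maximum principle.* Let $x$ lie in the ball around $j\in I$, and put $Y=\Psi-\tau_jG(\cdot-j)$. Given the other variables, $\tau_j=1$ has probability at most $\frac12e^{-bY(j)}$. Hence
$$\Phi_+(x):=\langle e^{b\Psi(x)};\,\tau_j=1\rangle\le\tfrac12e^{24b}\big\langle e^{b(Y(x)-Y(j))}\big\rangle .$$

The function $Y$ is harmonic in the closed ball of radius $\frac12$ about $j$, and $\Psi-Y$ is constant on its boundary. Poisson's formula gives
$$Y(x)-Y(j)=\int w\,\Psi\,d\sigma,$$
where $\sigma$ is the uniform probability measure on that boundary and $1+w$ is the Poisson kernel. Since $|x-j|$ is at most $1/8$ of the radius, we have $|w|\le\frac12$.

By symmetry, $\langle e^{cb\Psi(y)}\rangle\le\Phi_*$ for all $y$ and all $|c|\le1$. Two applications of Jensen's inequality give
$$\big\langle e^{b\int w\Psi d\sigma}\big\rangle\le\Big(\int\langle e^{2wb\Psi}\rangle\,d\sigma\Big)^{1/2}\le\Phi_*^{1/2}.$$
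So $2\Phi_+(x)\le\Phi_0:=e^{24b}\Phi_*^{1/2}$.

The function $\Phi$ has Lipschitz gradient, and $\Delta\Phi\ge b\langle e^{b\Psi}\Delta\Psi\rangle$ almost everywhere. The right side vanishes outside the balls. In the ball around $j$ it is a positive multiple of $-\langle\tau_je^{b\Psi}\rangle=\Phi-2\Phi_+$.

Therefore $\Phi$ is subharmonic on the open set $\{\Phi>\Phi_0\}$, which is bounded because $\Phi_0>1$. By the maximum principle this set is empty. Hence $\Phi_*\le e^{24b}\Phi_*^{1/2}$, as required. ∎

### D. Treatment of rare regions

**Proposition.** For $0<a\le1/8$ there is a constant $C_a$ with the following property. If $T\ge C_a/\ln(2+W)$, then with probability at least $1-L^{-10}$,
$$\lambda(\Lambda)\ge L^{-a}/C' .$$

*Proof.* By Lemma 1 we may assume $\beta>\beta_0$. Let $C_0$ be the absolute constant in Eq. (11) below. Choose an integer $R\le e^{C\beta/a}$ such that
$$R^a\ge8\theta^{-704},\qquad R^{1/4}\ge c_\beta,\qquad27R^3e^{-\beta C_0R^2}\le\tfrac12 .\tag{10}$$
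The hypothesis says $W\ge e^{C_a\beta}-2$. For $C_a$ large it implies $W\ge CR^{48}$, with any prescribed absolute $C$.

*Step 1: few sites are active at once.* Let $\operatorname{diam}B\le R$ and $x_0\in B$. For $x\in B$, the charges within distance $2R$ of $x_0$ contribute at most $CR^2$ to $E_x$.

Expand the potential of the remaining charges to second order about $x_0$. The Taylor remainder is at most $CR^3\sum_{|y|>2R}|y|^{-4}\le CR^2$. Thus, for all configurations in $B$,
$$|E_x-\phi_x-\mathcal P(x)|\le C_0R^2,\qquad x\in B.\tag{11}$$
Here $\mathcal P$ is a polynomial of degree at most two that depends only on $\mu$ and on charges outside $B$. Call $x$ *active* if $|\phi_x+\mathcal P(x)|\le2C_0R^2$.

Call a set of 11 sites with diameter at most $R$ *resonant* if some polynomial of degree at most two makes all its sites active. These polynomials form a space of dimension 10. So for each 11-site set there are coefficients $c_x$, with $\max|c_x|=1$, that annihilate all of them.

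Resonance then forces $|\sum c_x\phi_x|\le22C_0R^2$. The density of each $\phi_x$ is at most $1/W$, so the probability of resonance is at most
$$p_*=44C_0R^2/W .$$
Resonances of disjoint sets are independent events.

*Step 2: the first scale.* Choose a maximal family of disjoint resonant sets, and let $A_0$ be $\Lambda$ with their sites removed. Any $B\subset A_0$ of diameter at most $R$ has at most 10 active sites, whatever the charges outside $B$.

At an inactive site, $E_x$ has a fixed sign and modulus at least $C_0R^2$. The Dobrushin coefficients among inactive sites are thus at most $e^{-\beta C_0R^2}$. By Eq. (10), their row sums are at most $\frac12$.

Under this condition, $\operatorname{Var}f\le2\sum_x\langle\operatorname{Var}_xf\rangle$, where $\operatorname{Var}_x$ is the variance over $n_x$ alone [21]. As $\langle\operatorname{Var}_xf\rangle\le D_x$, the gap on any set of inactive sites is at least $\frac12$.

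Releasing the active sites by Lemma 3 gives $\lambda(B)\ge\theta^{10}/2$. Lemma 2 and Eq. (10) then give
$$\lambda(A_0)\ge\theta^{10}/8-R^{-1/4}\ge R^{-a}.$$

*Step 3: restoring the removed sites.* Take nested grids of cubes of side $R^k$, for $k=1,\dots,k_*$. Here $k_*\ge1$ is minimal with $R^{k_*}\ge L$, and a single top cube contains $\Lambda$. Anchor each removed set at its lexicographically first site.

At step $k$, every cube of side $R^k$ restores one set anchored in it, if any is left. Let $A_k$ be the set of sites present after this step.

A set of diameter at most $R^k$ meets restored sets from at most $4^3$ cubes. It therefore gains at most $64\cdot11=704$ sites at step $k$. Lemmas 3 and 2 give
$$\lambda(A_k)\ge\tfrac14\theta^{704}\lambda(A_{k-1})-c_\beta R^{-k/2}.$$
By Eq. (10), $\frac14\theta^{704}\ge2R^{-a}$. Since $a\le1/8$, we also have $c_\beta R^{-k/2}\le R^{-a(k+1)}$. Induction yields $\lambda(A_k)\ge R^{-a(k+1)}$.

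If $A_{k_*}=\Lambda$, it follows that $\lambda(\Lambda)\ge R^{-2a}L^{-a}$.

*Step 4: all sites are restored.* For a cube $\square$ of level $k$, let $x(\square)$ count the sets anchored in it that remain after step $k$. Then
$$x(\square)=\Big(\sum_{\text{children }\square'}x(\square')-1\Big)_+ .$$
At level 1 the sum is replaced by the number of sets anchored in $\square$. This is a recursion of Derrida–Retaux type [22].

Suppose that $x>0$ at the top cube. Consider the tree of cubes joined to the top through cubes with $x>0$. It reaches level 1, so it has $v\ge k_*$ vertices. Each vertex subtracts exactly one in the recursion. Hence at least $v$ disjoint resonant sets are anchored in the level-1 cubes of the tree.

There are at most $(eR^3)^v$ rooted subtrees with $v$ vertices. At most $(3R)^{30}$ candidate sets are anchored at any site. For a given tree, the $v$ sets can therefore be chosen in at most $(eR^3(3R)^{30})^v$ ways. Using $W\ge CR^{48}$,
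$$\Pr(A_{k_*}\ne\Lambda)\le\sum_{v\ge k_*}\big(e^2R^6(3R)^{30}p_*\big)^v\le\sum_{v\ge k_*}\big(\tfrac12R^{-10}\big)^v\le L^{-10}.\qquad∎$$

## IV. RESULTS AND DISCUSSIONS

We return to the half-filled cube. Given $\delta>0$, set $a=\min(\delta,\frac12)/4$ and consider the region
$$T\ge\frac{C_a}{\ln(2+W)} .\tag{12}$$

### A. Susceptibility

Let $\epsilon_i=(-1)^{i_x+i_y+i_z}$ and $M_s=N^{-1}\sum_i\epsilon_iS_i$. Let $\mathsf C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$. The staggered and glass susceptibilities are
$$\chi=N[\langle M_s^2\rangle-\langle M_s\rangle^2],\qquad\chi_{SG}=\frac1N\sum_{i,j}[\mathsf C_{ij}^2].$$

**Theorem 1.** In the region (12), with open boundaries, the operator norm of $\mathsf C$ satisfies $[\|\mathsf C\|^2]\le C'L^\delta$. Consequently $\chi\le C'L^\delta$ and $\chi_{SG}\le C'L^\delta$.

*Proof.* Put $\kappa=1/\lambda(\Lambda)\ge1$. We first work with free particle number $\mathcal N$.

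At $g=0$, choose $\mu$ so that $\mathcal N\ge N/2$ has probability $\frac12$. The indicator of this event has variance $\frac14$ and $D_\Lambda=\frac N2\Pr(\mathcal N=N/2)$. Hence
$$\Pr(\mathcal N=N/2)\ge\frac1{2N\kappa}.\tag{13}$$

For a unit vector $c$, let $\xi=\sum_ic_i(n_i-\langle n_i\rangle)$. This function has $D_\Lambda\le1$, so its variance is at most $\kappa$ for every allowed $g$.

Tilting by $e^{s\xi}$ with $|s|\le1$ is an allowed choice of $g$. Integrating the variance bound twice gives $\langle e^{s\xi}\rangle\le e^{\kappa s^2/2}$. Take $s=\pm\kappa^{-1/2}$ and condition on half-filling. By Eq. (13),
$$\big\langle e^{|\xi|/\sqrt\kappa}\big\rangle_{\rm half}\le7N\kappa .$$
The function $\ln^2(ey)$ is concave for $y\ge1$, so $\langle\xi^2\rangle_{\rm half}\le\kappa\ln^2(20N\kappa)$.

By the Proposition, $\|\mathsf C\|\le C'L^{2a}$ except on an event of probability at most $L^{-10}$. On that event we use $\|\mathsf C\|\le N/4$. This gives the first claim. The others follow from $\chi\le[\|\mathsf C\|]$ and $\operatorname{Tr}\mathsf C^2\le\frac N4\|\mathsf C\|$. ∎

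The overlap $N^{-1}\sum_iS_iS_i'$ of two replicas has thermal variance
$$N^{-2}\Big(\operatorname{Tr}\mathsf C^2+2\sum_{i,j}\langle S_i\rangle\mathsf C_{ij}\langle S_j\rangle\Big)\le\|\mathsf C\|/N .$$
Its disorder average thus tends to zero, and replica symmetry is unbroken in the region (12). Let $T_g(W)$ be the supremum of temperatures at which this average fails to vanish. Fixing $\delta$, we obtain $T_g(W)\le C/\ln(2+W)$.

### B. Staggered magnetization

**Theorem 2.** In the region (12):

(i) with open boundaries, $[\langle M_s^2\rangle]\le C'L^{-3+\delta}$;

(ii) with the Ewald energy (2), $[\langle M_s^2\rangle]\to0$ as $L\to\infty$.

Let $T_c(W)$ be the supremum of temperatures at which $\limsup_L[\langle M_s^2\rangle]>0$, or zero if there are none. Then, for both boundary conditions,
$$T_c(W)\le\frac{C}{\ln(2+W)} .$$

*Proof of (i).* Reflection in a midplane exchanges the two sublattices, so $[\langle M_s\rangle]=0$. The law of the energies obeys the Poincaré inequality $\operatorname{Var}_\phi f\le W^2\sum_i[(\partial f/\partial\phi_i)^2]$. Since $\partial\langle M_s\rangle/\partial\phi_i=-\beta(\mathsf C\epsilon)_i/N$, we get
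$$N[\langle M_s^2\rangle]\le\chi+\beta^2W^2[\|\mathsf C\|^2].$$
Theorem 1 completes the proof.

*Proof of (ii).* We compare the periodic system with independent open cells. Let $Q=\sum_iS_i$. Fix $0<t\le1$, and let $L\to\infty$ at fixed $t$.

*Step 1: a lower bound on the energy.* Subtract from $\psi$ the periodic Yukawa potential, which is the sum of $e^{-tr}/r$ over all images. The difference is
$$\frac1L-\frac{4\pi}{Nt^2}+\frac{4\pi}N\sum_{q\ne0}\frac{t^2e^{iq\cdot x}}{q^2(q^2+t^2)} .$$
For large $L$ the constant term is at least $1/(2L)$. The other coefficients are positive and sum to at most $Ct$. The Yukawa images contribute $O(L^2)$ to the energy, and the dipole term is nonnegative.

Cut $\Lambda$ into cells $B$ by the tessellation of fixed intensity $t$. Let $\mathcal E_B$ be the open-boundary interaction within $B$. For every configuration we obtain
$$\mathcal E\ge\mathbb E\sum_B\mathcal E_B+\frac{Q^2}{4L}-CtN-O(L^2).\tag{14}$$
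With $t=1$ this gives
$$\mathcal E\ge\frac{Q^2}{4L}-CN.\tag{15}$$

*Step 2: an upper bound in a staggered field.* Add the term $-h\sum_i\epsilon_iS_i$, with $|h|\le T$. Let $Z(h)$ be the half-filled Ewald partition function. Let $Z_B(h)$ be the open-boundary partition function of $B$, with free particle number and $\mu=0$. By Eq. (14) and Hölder's inequality,
$$\ln Z(h)\le\mathbb E\sum_B\ln Z_B(h)+C\beta tN+o(N).$$

Particle–hole symmetry gives $[\langle S_i\rangle_B]=0$ at $h=0$, so $[\ln Z_B]$ has zero slope there. The Proposition, applied to $B$, bounds its second derivative by $C'|B|(1+\operatorname{diam}B)^a$. On the exceptional event we use the trivial bound $|B|/4$ for the norm of the covariance. Averaging over cells,
$$[\ln Z(h)]\le\mathbb E\sum_B[\ln Z_B(0)]+C'N(t+h^2t^{-a})+o(N).\tag{16}$$

*Step 3: a lower bound at zero field.* Let $Z_{\rm all}=\sum_QZ_Q$ be the Ewald partition function at $h=0$ with free particle number. Use the product of the cell measures as a trial state in the Gibbs variational principle.

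Sites in different cells have $[\langle S_iS_j\rangle]=0$, by independence and particle–hole symmetry. Two sites share a cell with probability $e^{-tr_{ij}}$. We have $|\psi(x)-1/|x||\le C/L$ for $|x|_\infty\le L/2$, and $|\psi|\le C$ for all other pairs. The dipole couplings are $O(1/L)$. Hence
$$[\ln Z_{\rm all}]\ge\mathbb E\sum_B[\ln Z_B(0)]-O(L^2).\tag{17}$$

We now restore half-filling. Write $\mathcal E=\frac12\sum_{i\ne j}J_{ij}S_iS_j+O(L^2)$, where the last term does not depend on $S$. Put $V_i=\sum_{j\ne i}J_{ij}S_j$.

The row sums of $J$ equal a common constant up to $O(1/L)$. This constant is at least $-C$, by Eq. (15) applied to the full lattice. So for $Q>0$, Eq. (15) gives
$$\sum_in_iV_i=\sum_iS_iV_i+\frac12\sum_iV_i\ge-CN .$$
Some occupied site therefore has $V_i\ge-C$, and emptying it costs at most $W+C$. This gives $Z_Q\le Ne^{\beta(W+C)}Z_{Q-1}$ for $Q>0$. The case $Q<0$ is symmetric.

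Jensen's inequality gives $Z_{\rm all}\ge e^{-C'N}$. By Eq. (15), the terms with $|Q|>C'L^2$ then make up less than half of $Z_{\rm all}$. Hence
$$\ln Z_{\rm all}\le\ln Z(0)+O(L^2\ln L).\tag{18}$$

*Step 4: conclusion.* For small $h>0$, take $t=h^{3/2}$. Equations (16)–(18) give
$$\big[\ln\langle e^{\pm\beta hNM_s}\rangle\big]\le C'Nh^{3/2}+o(N).$$
The logarithm is $\beta$-Lipschitz in each $\phi_i$, so its disorder variance is $O(N)$. The same bound therefore holds without the disorder average, with probability tending to one.

On this event, the thermal probability of $|M_s|>\varepsilon$ is at most $2\exp\{-N(\beta h\varepsilon-C'h^{3/2})+o(N)\}$. For each $\varepsilon>0$ it tends to zero if $h$ is small enough. ∎

Theorems 1 and 2(i) use the law of the energies only through its density bound and its Poincaré inequality. They therefore hold also for Gaussian energies of variance $W^2/2\pi$. For open samples, this rules out a glass temperature that stays bounded away from zero as $W\to\infty$, as an extrapolation of Ref. [5] would suggest.

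### C. Finite size scaling analysis

In Ref. [6], $\gamma/\nu$ is obtained from the growth $\chi^*\sim L^{\gamma/\nu}$ of the peak susceptibility. The Schwartz–Soffer argument [12] integrates by parts in the disorder. For a box distribution this produces boundary terms, which we avoid by a dyadic decomposition.

**Theorem 3.** For all $T>0$ and $W>0$, and for either boundary condition,
$$\chi\le C\Big(\frac TW\,L^{3/2}+L^{-3}\Big).$$

*Proof.* Let $0\le w\le1$ be a Lipschitz function that vanishes at $\pm W/2$. Put $X_w=\sum_i\epsilon_iw(\phi_i)S_i$. Integrating $\sum_i\epsilon_iw(\phi_i)\,\partial\langle X_w\rangle/\partial\phi_i$ by parts gives
$$\beta[\operatorname{Var}X_w]=\Big[\langle X_w\rangle\sum_i\epsilon_iw'(\phi_i)\Big]+\sum_i[w(\phi_i)w'(\phi_i)\langle S_i\rangle].$$

Suppose that $w$ is supported on a set of probability at most $p$, where $Np\ge1$, and that $|w'|\le C/(Wp)$. Then $[\langle X_w\rangle^2]^{1/2}\le Np$. The terms $w'(\phi_i)$ are independent and centered, so their signed sum has root mean square at most $C\sqrt{N/p}/W$. The last sum above is at most $CN/W$. Hence
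$$[\operatorname{Var}X_w]\le CTN^{3/2}p^{1/2}/W .\tag{19}$$

Let $d(\phi)=W/2-|\phi|$ and $y_k=\min(1,2^{k+1}d/W)$, with $y_{-1}=0$. For $0\le k\le k_1=\lfloor\log_2N\rfloor$, Eq. (19) applies to $w=y_k-y_{k-1}$ with $p=\min(1,2^{1-k})$.

The remainder $1-y_{k_1}$ is supported on a set of probability at most $2/N$, so its contribution has bounded mean square. The triangle inequality and a geometric sum give
$$[\operatorname{Var}(NM_s)]^{1/2}\le C(T/W)^{1/2}N^{3/4}+C .$$
Squaring and dividing by $N$ proves the claim. ∎

Replacing $M_s$ by $|M_s|$ only lowers the variance. The bound is uniform over bounded temperature ranges, so it applies to the peak value. Thus
$$\gamma/\nu\le3/2\qquad\text{for every }W>0 .$$
The RFIM estimate $\gamma/\nu\approx1.485$ [23] lies just below this bound. The central value $1.587$ fitted at $W=0.1$ in Ref. [6] lies above it and cannot be the asymptotic exponent. For the same reason, $\gamma/\nu$ cannot decrease continuously with $W$ from a clean value near $2$.

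## V. CONCLUSIONS

We have obtained rigorous bounds on the phase diagram of the three-dimensional lattice CG at half-filling.

(a) The charge-ordering temperature satisfies $T_c(W)\le C/\ln(2+W)$, with open or Ewald boundary conditions. The downward trend that Ref. [6] measured for $W\le0.2$ must therefore take $T_c$ to zero as $W\to\infty$.

(b) With open boundaries, the glass temperature obeys the same bound. In the region (12), both susceptibilities grow at most as $L^\delta$.

(c) For box disorder of any width $W>0$, the susceptibility exponent satisfies $\gamma/\nu\le3/2$.

(d) The constants are far too large to locate the phase boundary at the disorders used in simulations. We have not proved that $T_c$ vanishes at a finite $W_c$, nor reached the mean-field scale $W^{-1/2}$ for $T_g$. The logarithm comes from the factor $e^{-C\beta}$ in Lemma 3.

## References

[1] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

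[2] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, J. Stat. Phys. **22**, 297 (1980).

[3] A. Möbius and U. K. Rößler, Phys. Rev. B **79**, 174206 (2009).

[4] M. Goethe and M. Palassini, Phys. Rev. Lett. **103**, 045702 (2009).

[5] A. Barzegar, J. C. Andresen, M. Schechter, and H. G. Katzgraber, Phys. Rev. B **100**, 104418 (2019).

[6] P. Bhandari and V. Malik, arXiv:2002.06894.

[7] B. Surer, H. G. Katzgraber, G. T. Zimanyi, B. A. Allgood, and G. Blatter, Phys. Rev. Lett. **102**, 067205 (2009).

[8] S. Pankov and V. Dobrosavljević, Phys. Rev. Lett. **94**, 046402 (2005); M. Müller and S. Pankov, Phys. Rev. B **75**, 144201 (2007).

[9] J. Fröhlich and J. Z. Imbrie, Commun. Math. Phys. **96**, 145 (1984); A. Berretti, J. Stat. Phys. **38**, 483 (1985).

[10] A. El Alaoui, R. Eldan, R. Gheissari, and A. Piana, arXiv:2311.06171; Y. Han, arXiv:2605.02002.

[11] D. C. Brydges, Commun. Math. Phys. **58**, 313 (1978).

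[12] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[13] S. W. de Leeuw, J. W. Perram, and E. R. Smith, Proc. R. Soc. A **373**, 27 (1980).

[14] Yu. Kondratiev and E. Lytvynov, arXiv:math/0306252; A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[15] Yu. Kondratiev, T. Kuna, and N. Ohlerich, Electron. J. Probab. **18**, no. 42 (2013); see also A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, arXiv:2606.28009.

[16] S. Knabe, J. Stat. Phys. **52**, 627 (1988).

[17] J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988); G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[18] R. Schneider and W. Weil, *Stochastic and Integral Geometry* (Springer, 2008), Chap. 10.

[19] J. K. Percus, Commun. Math. Phys. **40**, 283 (1975).

[20] E. Thoma, Commun. Pure Appl. Math. **77**, 3227 (2024).

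[21] L. Wu, Ann. Probab. **34**, 1960 (2006).

[22] B. Derrida and M. Retaux, J. Stat. Phys. **156**, 268 (2014).

[23] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).
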